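\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

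\begin{document}

\title[Ruled divisors of a smooth hypersurface]{The maximal number of ruled divisors of a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal number of prime divisors covered by lines on a
smooth complex hypersurface of large degree $d$ in $\P^n$, for every
$n\ge4$, and we show that only the Fermat hypersurface attains it. In
particular, a smooth threefold of large degree in $\P^4$ has at most
$10d$ one-parameter families of lines. The main step is a gap theorem,
valid in every degree: such a divisor is either a cone in a hyperplane
or has degree of order $d^2$.
\end{abstract}
\maketitle

\section{Introduction}

One of the oldest uses of the flex locus is to bound the number of lines
on a surface. Salmon's flecnode polynomial shows that a smooth complex
surface of degree $d\ge3$ in $\P^3$ has at most $11d^2-24d$ lines. Segre
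lowered this to $(d-2)(11d-6)$ \cite{Seg}, and Bauer and Rams to
$11d^2-30d+18$ \cite{BR}. The Fermat surface has $3d^2$ lines, and
better examples are known only in a few sporadic degrees \cite{BS}. The
maximum is unknown for every $d\ge5$, and so is its asymptotic behavior.

In this text we solve the corresponding problem in all higher
dimensions, when the degree is large. Let $X\subset\P^n$ be a smooth
complex hypersurface of degree $d\ge n$. A \emph{ruled divisor} of $X$
is an irreducible subvariety of codimension one in $X$ that is a union
of lines. We write $N(X)$ for the number of ruled divisors. For $n=3$,
this is the number of lines of $X$.

Bus\'e, D'Andrea, Sombra and Weimann extended Salmon's theorem to every
dimension \cite{BDSW}. Each ruled divisor is a component of the flex
locus, and so their result gives
\begin{equation}\label{eq:flex}
\sum_{\Sigma\text{ ruled}}\deg(\Sigma)\le d^2\sum_{k=1}^n\frac{n!}{k}-d\,(n+1)!.
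\end{equation}
For $n\ge4$ the degree of a divisor of $X$ is a multiple of $d$, which
bounds $N(X)$ by roughly $n!\log(n)\,d$. More recently, Yu proved that
every family of lines on $X$ has dimension at most $n-3$ \cite{Yu}, and
so the families sweeping out divisors have the largest possible
dimension. Loci of highly tangent lines have also been used to bound the
number of planes on a fourfold \cite{BM}.

Our first main result gives the exact maximum of $N(X)$.

\begin{theorem}\label{thm:main}
For each $n\ge4$ there is an integer $d_n$ such that every smooth
hypersurface $X\subset\P^n$ of degree $d\ge d_n$ satisfies
\[
N(X)\le\binom{n+1}{2}(d-1)+2^n-n-2.
\]
Equality holds if and only if $X$ is projectively equivalent to the
Fermat hypersurface $x_0^d+\dots+x_n^d=0$.
\end{theorem}

On a threefold, this accounts for all the lines that are not isolated.

\begin{corollary}\label{cor:three}
The variety of lines of a smooth threefold in $\P^4$ of sufficiently
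large degree $d$ has at most $10d$ irreducible components of positive
dimension. Equality characterizes the Fermat threefold.
\end{corollary}

The simplest ruled divisors are the cones. For $n\ge4$ they are
hyperplane sections, of degree $d$, and their vertices are the
\emph{star points} of $X$. Our second main result shows that any other
ruled divisor takes up a fixed proportion of the bound \eqref{eq:flex}.

\begin{theorem}\label{thm:gap}
Let $X\subset\P^n$ be a smooth hypersurface of degree $d\ge n\ge4$, and
set $c_n=(2n^2)^n$. Every ruled divisor of $X$ that is not a cone has
degree at least $d^2/c_n$.
\end{theorem}

The order $d^2$ is optimal (Examples \ref{ex:fermat} and
\ref{ex:scroll}). Together with \eqref{eq:flex}, this theorem gives a
bound that does not depend on the degree.

\begin{corollary}\label{cor:bounded}
A smooth hypersurface in $\P^n$ of degree $d\ge n\ge4$ has at most
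$c_n\sum_{k=1}^n n!/k$ ruled divisors that are not cones.
\end{corollary}

Star points were studied by Cools and Coppens \cite{CC}. They proved
that there are finitely many, described the configurations of two and of
three of them, and showed that the Fermat hypersurface has
$\binom{n+1}{2}d$. To absorb the divisors in Corollary
\ref{cor:bounded}, we need every other hypersurface to fall short of
this number by a wide margin.

\begin{theorem}\label{thm:stab}
For each $n\ge4$ there is $\varepsilon_n>0$ such that a smooth
hypersurface in $\P^n$ of sufficiently large degree $d$ with at least
$\big(\binom{n+1}{2}-\varepsilon_n\big)d$ star points is projectively
equivalent to the Fermat hypersurface.
\end{theorem}

For Theorem \ref{thm:gap}, we write a ruled divisor as $\Sigma=X\cap W$.
A general line of $\Sigma$ meets the singular scheme of $\Sigma$ with
total multiplicity at least $d-n+2$. On the other hand, Landsberg's
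version of the Monge--Salmon--Cayley theorem prevents two sheets of
$\Sigma$ from having a contact of high order. There must then be many
sheets, and this forces $W$ to have large degree. For Theorem
\ref{thm:stab}, we attach a complex reflection to each triangle of star
points and use the classification of finite reflection groups.

Both arguments require $n\ge4$, and the case of surfaces remains open.
We do not compute $d_n$, and the constant $c_n$ is presumably far from
optimal.

\medskip

Section \ref{sec:prelim} collects the results that we use and the basic
examples. In Section \ref{sec:lines} we show that a ruled divisor has a
single ruling, and in Section \ref{sec:degree} we prove Theorem
\ref{thm:gap}. Section \ref{sec:star} is devoted to star points, and
Section \ref{sec:many} contains the proofs of Theorems \ref{thm:stab}
and \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

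We work over $\C$ and set $V=\C^{n+1}$. We use the same letter for a
point of $\P^n$ and a vector representing it, and likewise for a linear
subspace of $\P^n$ and the corresponding subspace of $V$.

Let $X=Z(f)$ be a smooth hypersurface of degree $d\ge3$. Its Gauss map
is finite, and so its hyperplane sections have isolated singularities.
For $n\ge4$ these sections are integral, and the Lefschetz theorem shows
that every effective divisor of $X$ is cut out by a homogeneous
polynomial. For $d\ge n$ the normal bundle of a line in $X$ has negative
degree. Hence $X$ is not covered by lines, and \eqref{eq:flex} follows
from \cite[Corollary 1.2]{BDSW}.

\begin{definition}\label{def:star}
For $p\in X$, let $T_p$ be the tangent hyperplane and $\ell_p$ a linear
form defining it. The point $p$ is a \emph{star point} if
$f(v+tp)=f(v)$ for all $v\in T_p$ and $t\in\C$. In this case $f$ induces
a form $\psi_p$ of degree $d$ on the vector space $E_p=T_p/\C p$, of
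dimension $n-1$.
\end{definition}

For $n\ge4$ the hypersurface $Z(\psi_p)\subset\P^{n-2}$ is smooth,
because $X\cap T_p$ has isolated singularities. A ruled divisor that is
a cone with vertex $p$ lies in $T_p$, and so equals $X\cap T_p$. Its
vertex is its only singular point. Thus the conical ruled divisors are
in bijection with the star points.

\begin{example}\label{ex:fermat}
We recall the well-known description of the lines of the Fermat
hypersurface of degree $d\ge n\ge4$, see \cite[\S2.5]{Deb}. For a
partition $\{0,\dots,n\}=I\sqcup I'$ into parts of size at least two,
the equations
\begin{equation}\label{eq:join}
\sum_{i\in I}x_i^d=\sum_{i\in I'}x_i^d=0
\end{equation}
define the join of two smaller Fermat hypersurfaces. It is a union of
$d$ cones if one part has size two. Otherwise it is a single ruled
divisor, of degree $d^2$. Distinct partitions give distinct components,
as one sees from their images under $(x_i)\mapsto(x_i^d)$.

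Now parametrize a line of $X$ by $n+1$ binary linear forms. The $d$th
powers of at most $d+1$ pairwise nonproportional binary linear forms are
independent. Hence the $d$th powers in each proportionality class add up
to zero, and the line satisfies \eqref{eq:join} for some partition.
There are $2^n-n-2$ partitions, and $\binom{n+1}{2}$ of them have a part
of size two. Therefore $N(X)=\binom{n+1}{2}(d-1)+2^n-n-2$.
\end{example}

\begin{example}\label{ex:scroll}
Set $f_1=x_0^d+x_1^d+x_2^d$ and $f_2=x_0x_3^{d-1}+x_1x_4^{d-1}$. The
threefold $Z(f_1+f_2)$ is smooth, and $Z(f_1,f_2)$ is a ruled divisor of
degree $d^2$. Its lines are parametrized by the irreducible cover
$t^{d-1}=-x_0/x_1$ of the plane curve $Z(f_1)$.
\end{example}

We will use four known results. The first is due to Landsberg
\cite{Lan}, and holds in any codimension.

\begin{proposition}\label{prop:landsberg}
Let $Y\subset\P^n$ be an irreducible variety of dimension $m$. A line
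that osculates $Y$ to order $m+1$ at a general point, in the sense that
the equations of $Y$ vanish on it to order at least $m+2$ there, is
contained in $Y$.
\end{proposition}

The second is Koll\'ar's effective Nullstellensatz \cite[Corollary 1.7]{Kol88}.

\begin{proposition}\label{prop:null}
Let $I\subset\C[t_1,\dots,t_k]$ be an ideal generated by polynomials of
degree at most $D$, with $D\ge3$. If $g$ vanishes on the zero set of
$I$, then $g^{D^k}\in I$.
\end{proposition}

The third is the theorem of Beukers and Smyth on torsion points of plane
curves \cite{BeSm}, in the case of bidegree $(1,1)$.

\begin{proposition}\label{prop:torsion}
A M\"obius transformation that sends more than $22$ roots of unity to
roots of unity preserves the set $\{0,\infty\}$.
\end{proposition}

A \emph{reflection} of a vector space $E$ is an automorphism $\rho$ of
finite order such that $\rho-1$ has rank one. The image and the kernel
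of $\rho-1$ are its \emph{root} and its \emph{mirror}. The last result
is a form of the classification of Shephard and Todd \cite{ST}.

\begin{proposition}\label{prop:ST}
Let $G\subset\GL(E)$ be a finite group. There is a decomposition
$E=E_0\oplus D_1\oplus\dots\oplus D_l$ with $\dim(D_i)=1$ such that each
reflection in $G$ is of one of the following kinds:
\begin{enumerate}
\item \emph{exceptional}: it preserves $E_0$ and is the identity on the $D_i$'s;
\item \emph{diagonal}: its root is some $D_i$, and its mirror is the sum of the other summands;
\item a \emph{transposition}: it has order two, exchanges some $D_i$ and $D_j$, and is the identity on the other summands.
\end{enumerate}
The number of exceptional reflections is bounded in terms of $\dim(E)$.
\end{proposition}

Here the $D_i$'s are the coordinate axes of the cyclic and the
imprimitive irreducible factors of the subgroup generated by the
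reflections. This subgroup permutes the $D_i$'s, and a reflection
induces an odd permutation if and only if it is a transposition.

Choose $\beta\ge1$, depending only on $\dim(E)$, that bounds the number
of exceptional reflections plus $l+\binom l2$. We say that a
two-dimensional subspace of $E$ is \emph{large} if it contains more than
$\beta$ roots of reflections of $G$. A large subspace is necessarily one
of the $D_i\oplus D_j$. Hence
\begin{equation}\label{eq:large}
\text{the root of a transposition lies in at most one large subspace.}
\end{equation}

\section{The lines of a ruled divisor}\label{sec:lines}

In this section and the next, $d\ge n\ge4$ and $\Sigma$ is a ruled
divisor of $X$. Let $\widehat\Sigma\to\Sigma$ be a resolution of
singularities that is an isomorphism over the smooth locus and on which
the Gauss map of $\Sigma$ is a morphism. The quotients of $V$ by the
tangent spaces of $\Sigma$ form a globally generated bundle $\cN$ of
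rank two on $\widehat\Sigma$. Set $\gamma=c_1(\cN)$, and let $H$ be the
hyperplane class.

The next lemma is a codimension two instance of the Chern class method
of \cite{LT} and \cite[\S\S2--3]{Yu}.

\begin{lemma}\label{lem:gauss}
The class $\gamma$ has the following properties.
\begin{enumerate}
\item\label{it:line} If $L$ is a general member of an irreducible family of lines covering $\Sigma$, then its strict transform satisfies $\gamma\cdot L\le n-3$.
\item\label{it:surface} For every morphism from a smooth projective surface $F$ to $\widehat\Sigma$, we have $\gamma\cdot H\ge(d-1)H^2$ on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By generic smoothness, $L$ belongs to a local subfamily
$\langle P(b),Q(b)\rangle$, with $b\in\C^{n-3}$, such that the tangent
space of $\Sigma$ at a general point $P+uQ$ of $L$ is spanned by $P$,
$Q$ and the $n-3$ vectors $\partial_{b_i}P+u\,\partial_{b_i}Q$. Its
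Pl\"ucker coordinates have degree at most $n-3$ in $u$, which gives
\eqref{it:line}.

Since $X$ is smooth, $df$ induces a surjection $\cN\to\cO(d-1)$. Hence
$c_2(\cN)=(d-1)H\cdot(\gamma-(d-1)H)$. This class is nonnegative on $F$
because $\cN$ is globally generated, which gives \eqref{it:surface}.
\end{proof}

\begin{proposition}\label{prop:unique}
If $d\ge8n$, then a general point of $\Sigma$ lies on exactly one line
contained in $\Sigma$.
\end{proposition}

\begin{proof}
Suppose the contrary. We first find a smooth point $y$ of $\Sigma$ and a
complete one-parameter family of plane curves of degree $e\le2$ in
$\Sigma$ with two properties: all its members pass through $y$ and are
smooth there, and its general member is irreducible, with strict
transform of $\gamma$-degree $g\le2(n-3)$.

If a general point lies on infinitely many lines, we take a family of
such lines and apply Lemma \ref{lem:gauss}\eqref{it:line}.

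Otherwise, take two lines through a very general point. Their strict
transforms are free rational curves, and their union deforms to a free
rational curve $C$ on $\widehat\Sigma$ \cite[II.3.11 and II.7.6]{Kol96}.
The image of $C$ is a smooth conic, $\gamma\cdot C\le2(n-3)$, and
$-K_{\widehat\Sigma}\cdot C\ge4$. The deformations of $C$ through a
general point $y$ thus give an irreducible family of conics of dimension
at least two. In its closure in the Chow variety of $\P^n$, a cycle that
is singular at $y$ is a sum of two lines of $\Sigma$ through $y$. There
are finitely many such cycles, and a general complete curve in this
closure avoids them.

Resolving the total space of the family, we get a smooth surface $F$
fibered over a curve, a generically finite morphism from $F$ onto its
image in $\widehat\Sigma$, and a section $s$ contracted to $y$. Since
the members of the family are smooth at $y$, we can arrange that the
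ideal of $y$ pulls back to $\cO_F(-s-Z)$, where $Z$ is an effective
divisor disjoint from $s$. We have $H^2>0$ and $H\cdot s=H\cdot Z=0$. By
the Hodge index theorem, $\sigma:=-s^2>0$ and $Z^2\le0$. The class
$H-s-Z$ is base point free, and so
\[
0\le(H-s-Z)^2\le H^2-\sigma.
\]

Let $\varphi$ be the class of a fiber and set $M=s+\sigma\varphi$. Then
$M^2=\sigma$, $M\cdot H=\sigma e$ and $M\cdot\gamma=\sigma g$. Since
$\gamma$ and $H$ are nef, the Cauchy--Schwarz inequality on the negative
definite space $M^\perp$ gives
$(\gamma\cdot H)M^2\le2(\gamma\cdot M)(H\cdot M)$. With Lemma
\ref{lem:gauss}\eqref{it:surface}, we obtain
\[
(d-1)H^2\le\gamma\cdot H\le2eg\sigma\le8(n-3)H^2,
\]
contradicting $d\ge8n$.
\end{proof}

\section{The degree of a ruled divisor}\label{sec:degree}

Let $h$ be a homogeneous polynomial of degree $a$ cutting out $\Sigma$
on $X$, and set $W=Z(h)$. Then $\deg(\Sigma)=ad$. We first compare the
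singularities of $\Sigma$ with those of $W$.

\begin{lemma}\label{lem:mult}
Suppose that $a<d$, and let $\Gamma\subset\Sigma$ be an irreducible
subvariety of positive dimension. Then $\mult_x(\Sigma)=\mult_x(W)$ for
a general point $x\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\mu\ge1$ be the multiplicity of $W$ at a general point of $\Gamma$.
The derivatives of order $\mu$ of $h$ form a nonzero section $h_\mu$ of
$\Sym^\mu(V^*)\otimes\cO_\Gamma(a-\mu)$, whose value at a general point
$x$ is the equation of the tangent cone of $W$. If
$\mult_x(\Sigma)>\mu$, then this equation is divisible by the linear
form $df(x)$.

Since $df$ vanishes nowhere, multiplication by $df$ identifies
\[
\Sym^{\mu-1}(V^*)\otimes\cO_\Gamma(a-\mu-d+1)
\]
with a subbundle. If the statement fails, then $h_\mu$ lies in this
subbundle generically, and hence everywhere. This is impossible, because
$a-\mu-d+1<0$ and $\dim(\Gamma)>0$.
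\end{proof}

Assume now that $d\ge8n$. By Proposition \ref{prop:unique}, there is a
unique irreducible family $B$ of lines covering $\Sigma$. It has
dimension $n-3$, and the evaluation map $\nu\colon\cU\to\Sigma$ of its
universal line is birational.

Let $df\wedge dh$ be the vector of $2\times2$ minors of the Jacobian
matrix of $(f,h)$. It is not identically zero on $\Sigma$, because
$X\cap W$ is reduced. If $L\in B$ is general and $df\wedge dh$ vanishes
at $x\in L$, then $(L,x)$ is a general point of a prime divisor
$\Delta\subset\cU$ that dominates $B$ and along which $df\wedge dh$
vanishes. Moreover $\ord_x(df\wedge dh|_L)$ is the order of vanishing
along $\Delta$. Here and below, the order of a vector is the least order
of its entries.

The following estimate is the central point of the proof. Its constant
depends neither on $d$ nor on $a$.

\begin{proposition}\label{prop:contact}
Let $L\in B$ be general and let $x\in L$ be a zero of $df\wedge dh$. Then
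\[
\ord_x(df\wedge dh|_L)\le c_n\,(\mult_x(\Sigma)-1).
\]
\end{proposition}

\begin{proof}
Set $m=n-2$ and $\mu=\mult_x(\Sigma)$. Choose general affine coordinates
$(z,w,w')\in\C^m\times\C\times\C$ centered at $x$. Near this point, $X$
is a graph $w'=\phi(z,w)$, and $\Sigma$ is defined in $X$ by a reduced
Weierstrass polynomial $\eta(z,w)$ of degree $\mu$ in $w$. On $\Sigma$,
the derivative $\partial_w\eta$ is an entry of $df\wedge dh$ times a
unit.

Let $b\in\C^{m-1}$ be analytic coordinates on $B$ near $L$. In our
affine chart, we can write $\nu$ as
\[
y(b,u)=P(b)+u\,Q(b),
\]
where $\Delta$ is given by $u=0$ and the first coordinate of $Q(b)$ is
$1$. Let $z(b,u)$ and $v_0(b)$ be the $z$-components of $y(b,u)$ and
$Q(b)$. The Jacobian determinant $J$ of $(b,u)\mapsto z(b,u)$ is
nonzero, and it is a polynomial of degree at most $m-1$ in $u$.

After moving $b$ to a nearby general value, the discriminant of
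$\eta(z(b,u),w)$ with respect to $w$ is a power of $u$ times a unit.
Hence the roots $w_1,\dots,w_\mu$ are distinct holomorphic functions of
$b$ and a root of $u$. We number them so that $w_1$ is the
$w$-coordinate of $y$. Writing $\ord$ for the order in $u$, we have
\[
\ord_x(df\wedge dh|_L)\le\ord(\partial_w\eta(z,w_1))=\sum_{i=2}^\mu\ord(w_1-w_i).
\]
It is thus enough to show that $\kappa:=\ord(w_1-w_2)$ is at most $c_n$.
Suppose that $\kappa>c_n$, and consider the second sheet
\[
y'=(z,w_2,\phi(z,w_2)),
\]
which satisfies $\ord(y'-y)=\kappa$. We will show that the line of
$\Sigma$ through $y'$ is very close to the line through $y$, and then
that this is impossible.

\smallskip
\emph{The equations of the ruling.} In the coordinates $(b,u)$, the
vector fields $J\,\partial/\partial z_i$ have coefficients that are
polynomials of degree at most $m-1$ in $u$. In particular,
$\partial/\partial z_i$ lowers the order by at most $m$. Consider the
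vector-valued forms in $v\in\C^m$ given by
\[
\Phi_j(v)=\sum_{i_1,\dots,i_j}\frac{\partial^jy}{\partial z_{i_1}\cdots\partial z_{i_j}}\,v_{i_1}\cdots v_{i_j},
\]
and define $\Phi_j'(v)$ in the same way from $y'$. Their coefficients
satisfy
\begin{equation}\label{eq:jets}
\ord(\Phi_j'-\Phi_j)\ge\kappa-jm.
\end{equation}
By induction on $j$, the entries of $J^{2j-1}\Phi_j$ are polynomials of
degree at most $(2j-1)(m-1)+1$ in $u$. For $j\le m+1$, their total
degree in $(u,v)$ is therefore at most $2m^2+1$.

For general $(b,u)$, the variety $\Sigma$ is a graph over the $z$-space
near $y$. The line through $y$ with direction $\Phi_1(v)$ osculates
$\Sigma$ to order $m+1$ if and only if
$\Phi_2(v)=\dots=\Phi_{m+1}(v)=0$. By Propositions \ref{prop:landsberg}
and \ref{prop:unique}, this forces $v\in\C v_0$.

Fix now a general $b$, so that the functions above become Puiseux series
in $u$. Let $I\subset\C[u,v]$ be the ideal generated by the entries of
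$J^{2j-1}\Phi_j$ for $2\le j\le m+1$. There is a nonzero squarefree
polynomial $q(u)$ such that the vector $q(u)(v-v_1v_0)$ vanishes on the
zero set of $I$, where $v_1$ is the first coordinate of $v$. By
Proposition \ref{prop:null}, the $N$th power of each of its entries lies
in $I$, with $N=(2m^2+1)^{m+1}$.

\smallskip
\emph{The two lines are close.} For small $u\ne0$, the point $y'$ lies
on a unique line $L'(u)$ of $B$, which depends rationally on $y'$. Let
$v'$ be the $z$-component of its direction, scaled so that $\ord(v')=0$.
We have $\Phi_j'(v')=0$ for $j\ge2$, and so \eqref{eq:jets} gives
$\ord(\Phi_j(v'))\ge\kappa-m(m+1)$ for $2\le j\le m+1$. Since
$\ord(q)\le1$, we deduce that
\[
\ord(v'-v_1'v_0)\ge\frac{\kappa-m(m+1)}{N}-1>2m-1.
\]
The last inequality holds because $\kappa>c_n\ge2mN+m(m+1)$. In
particular $v_1'$ has order zero, and we can assume that $v_1'=1$.

The direction of $L'(u)$ is $Q'=\Phi_1'(v')$, whereas $Q=\Phi_1(v_0)$.
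Hence
\[
Q'-Q=(\Phi_1'-\Phi_1)(v')+\Phi_1(v'-v_0)
\]
has order greater than $m-1$. The same holds for $y'-y$. Thus $L'(u)$
differs from the line with parameter $b$ by terms of order greater than
$m-1$ in the Grassmannian. Since $B$ is smooth at this line, $L'(u)$ has
a parameter $b'(u)$ with $\ord(b'-b)>m-1$. Writing $y'=y(b',u')$ and
comparing first coordinates, we also get $\ord(u'-u)>m-1$.

\smallskip
\emph{Conclusion.} The vector $\delta=(b'-b,u'-u)$ is nonzero because
$y'\ne y$, and its order $\theta$ is greater than $m-1$. The points $y$
and $y'$ have the same $z$-component, that is, $z(b',u')=z(b,u)$. By
Taylor's formula, the Jacobian matrix of $z$ sends $\delta$ to a vector
of order at least $2\theta$. Cramer's rule then gives
\[
\theta\ge2\theta-\ord(J)\ge2\theta-(m-1),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose that $\Sigma$ is not a cone and that $c_na<d$. Then $a<d$ and
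$d\ge8n$, and so the previous results apply. Let $L\in B$ be general.

The entries of $df\wedge dh|_L$ are binary forms of degree $d+a-2$, and
they are Pl\"ucker coordinates for the tangent spaces of $\Sigma$ along
$L$. Removing their common factor leaves forms of degree
$\gamma\cdot L$. By Lemma \ref{lem:gauss}\eqref{it:line},
\begin{equation}\label{eq:lower}
\sum_x\ord_x(df\wedge dh|_L)\ge d+a-n+1,
\end{equation}
the sum being over the zeros of $df\wedge dh$ on $L$.

Each such $x$ is a general point of $\nu(\Delta)$, for a divisor
$\Delta$ dominating $B$. This image is not a point, because $\Sigma$ is
not a cone. By Proposition \ref{prop:contact} and Lemma \ref{lem:mult},
\[
\ord_x(df\wedge dh|_L)\le c_n(\mult_x(W)-1)\le c_n\ord_x(dh|_L).
\]
Now $dh|_L$ is a nonzero vector of forms of degree $a-1$. Summing over
$x$ and using \eqref{eq:lower}, we get $d+a-n+1\le c_n(a-1)$. This
implies $d<c_na$, against our assumption.
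\end{proof}

\section{Star points and reflections}\label{sec:star}

The Hessian bounds the number of total inflexion points of a plane curve
by $3d$. In higher dimension, we use its minors in the same way. The
next lemma holds for all $n\ge2$ and $d\ge3$.

\begin{lemma}\label{lem:bezout}
Let $Z$ be an effective cycle of dimension $k$ on $X$. Then
\[
\sum_p\mult_p(Z)\le\binom{k+2}{2}\deg(Z),
\]
the sum being over the star points of $X$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. We argue by induction, assuming that $Z$ is a
subvariety of dimension $k\ge1$. At a point of $X$, the rank of the
Hessian matrix of $f$ exceeds by two the rank of the differential of the
Gauss map. This map is finite, and so some minor $M$ of size $k+2$ of
the Hessian matrix does not vanish identically on $Z$. Its degree is
$(k+2)(d-2)$.

Given a star point $p$, choose coordinates with $p=(1:0:\dots:0)$ and
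\[
f=\psi_p(x_1,\dots,x_{n-1})+x_ng,\qquad g(p)\ne0.
\]
On $X$, the coordinate $x_n$ vanishes to order $d$ at $p$. Hence the
entries of the Hessian matrix outside its last row and column vanish to
order at least $d-2$, and all its minors of size $k+2$ vanish to order
at least $k(d-2)$. The span of these minors does not depend on the
coordinates, and so the cycle $Z'$ cut out by $M$ on $Z$ satisfies
$\mult_p(Z')\ge k(d-2)\mult_p(Z)$. By induction,
\[
k(d-2)\sum_p\mult_p(Z)\le\binom{k+1}{2}(k+2)(d-2)\deg(Z),
\]
which is the statement.
\end{proof}

From now on, $n\ge4$. Two star points $p,q$ are \emph{transverse} if
$\ell_p(q)\ne0$. This means that $p\ne q$ and that the line joining them
is not contained in $X$, and so it is a symmetric relation.

\begin{corollary}\label{cor:count}
The star points of $X$ satisfy the following bounds.
\begin{enumerate}
\item\label{it:linear} A linear subspace of $\P^n$ of dimension $k\ge1$ contains at most $\binom{k+1}{2}d$ of them.
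\item\label{it:clique} A set of pairwise nontransverse star points has at most $\binom{n+1}{2}$ elements.
\item\label{it:perp} At most $\binom{n-1}{2}d+1$ star points are not transverse to a given one.
\end{enumerate}
\end{corollary}

\begin{proof}
For \eqref{it:linear}, apply Lemma \ref{lem:bezout} to the intersection
of the subspace with $X$. If the subspace lies in $X$, we get the better
bound $\binom{k+2}{2}$. On the span of a set as in \eqref{it:clique},
$f$ is invariant under all translations. This span therefore lies in
$X$, and the better bound applies.

For \eqref{it:perp}, let $r\ne p$ be a star point in $T_p$. Then
$(T_p\cap T_r)/\C p$ is a hyperplane of $E_p$ on which $\psi_p$ is
invariant under translation by $r$. Thus $r$ projects to a star point of
$Z(\psi_p)\subset\P^{n-2}$. This projection is injective, because a line
of $X$ contains at most two star points \cite[Proposition 3.1]{CC}. We
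conclude by applying Lemma \ref{lem:bezout} to $Z(\psi_p)$.
\end{proof}

Let $G_p\subset\GL(E_p)$ be the stabilizer of $\psi_p$. It is finite,
since $\psi_p$ is a nonsingular form of degree at least three \cite{OS}.
If $p,q$ are transverse, then $T_p\cap T_q$ maps isomorphically onto
both $E_p$ and $E_q$. This gives an isomorphism
\[
\tau_{qp}\colon E_p\longrightarrow E_q,\qquad v\longmapsto v-\frac{\ell_q(v)}{\ell_q(p)}\,p,
\]
which carries $\psi_p$ to $\psi_q$ and has inverse $\tau_{pq}$. A
\emph{triangle} is a triple of pairwise transverse star points that are
not collinear. For a triangle $(p,q,r)$ we set
\[
\rho_{pqr}=\tau_{pr}\,\tau_{rq}\,\tau_{qp}\in G_p.
\]

\begin{lemma}\label{lem:reflection}
The map $\rho_{pqr}$ is a reflection. Its root is the image of
$\langle p,q,r\rangle\cap T_p$ in $E_p$, its mirror is the image of
$T_p\cap T_q\cap T_r$, and
\begin{equation}\label{eq:det}
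\det(\rho_{pqr})=-\frac{\ell_p(q)\,\ell_q(r)\,\ell_r(p)}{\ell_q(p)\,\ell_r(q)\,\ell_p(r)}.
\end{equation}
\end{lemma}

\begin{proof}
Identify $E_p$ with $E=T_p\cap T_q$, which is a complement of
$\langle p,q\rangle$ in $V$. The component of $r$ in $E$ is
\[
\bar r=r-\frac{\ell_q(r)}{\ell_q(p)}\,p-\frac{\ell_p(r)}{\ell_p(q)}\,q\ne0.
\]
Composing the three maps gives
\[
\rho_{pqr}(v)=v+\frac{\ell_p(q)}{\ell_r(q)\,\ell_p(r)}\,\ell_r(v)\,\bar r\qquad\text{for }v\in E.
\]
All the assertions follow, provided that $\ell_r$ does not vanish on
$E$. If it did, then the derivatives of $f$ in the directions $p$, $q$
and $r$ would all vanish on $E$. The derivative of $\psi_p=f|_E$ in the
direction $\bar r$ would then be zero, and $\psi_p$ would be singular.
\end{proof}

For fixed $p$ and $q$, the root of $\rho_{pqr}$ and the plane
$\langle p,q,r\rangle$ determine each other.

\section{Hypersurfaces with many ruled divisors}\label{sec:many}

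To prove Theorem \ref{thm:stab}, fix $n\ge4$ and consider a sequence of
smooth hypersurfaces $X\subset\P^n$ with $d\to\infty$, whose sets $\cS$
of star points satisfy
\[
|\cS|\ge\binom{n+1}{2}d-o(d).
\]
It suffices to show that any such sequence has a member that is
projectively equivalent to a Fermat hypersurface.

Let $k\ge1$ be the least integer for which, along a subsequence, there
are linear subspaces $A\subset\P^n$ of dimension $k$ containing at least
$cd$ star points, for a constant $c>0$. We pass to this subsequence and
take $d$ large. By the minimality of $k$, the subspaces of dimension
less than $k$ contain $o(d)$ star points, uniformly. Set
\[
\cA=\cS\cap A\qquad\text{and}\qquad\cT=\{r\in\cS\mid A\not\subset T_r\}.
\]
Each point of $\cT$ is transverse to all but $o(d)$ points of $\cA$. A
point of $\cS\setminus\cT$ is transverse to no point of $\cA$. By
Corollary \ref{cor:count}, the size of $\cA\setminus\cT$ is bounded and
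\begin{equation}\label{eq:T}
|\cT|\ge|\cS|-\binom{n-1}{2}d-1\ge(2n-1)d-o(d).
\end{equation}
Since $2n-1>6$, Corollary \ref{cor:count}\eqref{it:linear} shows that
$\cT$ is not contained in a linear subspace of dimension three.

\begin{proposition}\label{prop:line}
The subspace $A$ is a line.
\end{proposition}

\begin{proof}
Suppose that $k\ge2$. Let $r\in\cT$, and let $p\in\cA\cap\cT$ be
transverse to $r$. Then $(p,r,q)$ is a triangle for all but $o(d)$
points $q\in\cA$. By Proposition \ref{prop:ST}, the roots of $G_p$ lie
in a bounded number of two-dimensional subspaces of $E_p$. Hence these
points $q$ lie in a bounded number of three-dimensional subspaces of
$\P^n$ through $p$ and $r$. One of these contains a positive proportion
of $\cA$, and so it contains $A$. Therefore
$\dim\langle A,r\rangle\le3$ for every $r\in\cT$. If $k=3$ this gives
$\cT\subset A$, which is impossible. Thus $k=2$.

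We show that $\langle A,r\rangle=\langle A,r'\rangle$ for all
$r,r'\in\cT\setminus A$, which gives the same contradiction. Let
$p\in\cA\cap\cT$ be transverse to $r$ and $r'$. A plane through $p$ and
$r$ meets $A$ in at most a line, and so it contains $o(d)$ points of
$\cA$. Hence the number of distinct roots of the reflections
$\rho_{prq}$, for $q\in\cA$, tends to infinity. These roots lie in the
two-dimensional subspace
\[
F_{p,r}=(\langle A,r\rangle\cap T_p)/\C p\subset E_p,
\]
which is therefore large. Likewise, $F_{p,r'}$ is large.

Fix a decomposition of $E_r$ as in Proposition \ref{prop:ST}. The
reflections of $G_r$ that are not transpositions have a bounded number
of roots. By the same count, for each $p$ as above, $\rho_{rpq}$ is a
transposition for all but $o(d)$ points $q\in\cA$. Discarding $o(d^3)$
triples, we can thus choose a triangle $(p,q,q')$ in $\cA\cap\cT$, with
vertices transverse to $r$ and $r'$, such that $\rho_{rpq}$,
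$\rho_{rqq'}$ and $\rho_{rq'p}$ are transpositions. By the definition of
these maps,
\[
\rho_{rq'p}\,\rho_{rqq'}\,\rho_{rpq}=\tau_{rp}\,\rho_{pqq'}\,\tau_{pr}.
\]
The right-hand side is a reflection, and the left-hand side induces an
odd permutation. Hence both are a transposition. Since $\tau_{rp}$
identifies $G_p$ with $G_r$, it follows from \eqref{eq:large} that the
root of $\rho_{pqq'}$ lies in at most one large subspace of $E_p$.

This root is $(A\cap T_p)/\C p$, which lies in both $F_{p,r}$ and
$F_{p,r'}$. Hence $F_{p,r}=F_{p,r'}$. As $A\not\subset T_p$, we conclude
that $\langle A,r\rangle=\langle A,r'\rangle$.
\end{proof}

\begin{proposition}\label{prop:coordinates}
There are coordinates $x_0,\dots,x_n$, dual to a basis $e_0,\dots,e_n$
of $V$, such that for all $j\in\{0,1\}$ and $i\ne j$, the line
$\langle e_i,e_j\rangle$ contains $d-o(d)$ star points $r$ with
$\ell_r\in\langle x_i,x_j\rangle$.
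\end{proposition}

\begin{proof}
The line $A$ is not contained in $X$, since it has more than two star
points. Hence the points of $\cA$ are pairwise transverse, and each
$r\in\cT\setminus A$ is transverse to all of them but at most one. For
$p\in\cA$, identify $E_p$ with $E=V/A$. The maps $\tau_{qp}$ with
$p,q\in\cA$ become the identity, and the groups $G_p$ become a single
group $G$. Decompose $E=E_0\oplus D_1\oplus\dots\oplus D_l$ as in
Proposition \ref{prop:ST}. Let $w_i$ be a nonzero linear form on $E$
vanishing on all the summands other than $D_i$. We also view it as a
form on $V$.

Choose a nonzero alternating form $[\cdot,\cdot]$ on the two-dimensional
vector space $A$. For $p\in\cA$, scale $\ell_p$ so that it restricts to
$[p,\cdot]$ on $A$. For $r\in\cT\setminus A$ and distinct $p,q\in\cA$
transverse to $r$, the formula \eqref{eq:det} becomes
\[
\det(\rho_{pqr})=\frac{\chi_r(q)}{\chi_r(p)},\qquad\text{where }\chi_r(p)=\frac{\ell_p(r)}{\ell_r(p)}.
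\]
Thus the values $\chi_r(p)$ are pairwise distinct, and their ratios are
roots of unity. In particular, $G$ contains more than $\beta$
reflections with distinct determinants whose root is spanned by the
image of $r$ in $E$. This root is therefore one of the $D_i$'s, say
$D_{i(r)}$, and the reflections $\rho_{pqr}$ are diagonal.

By the description of the mirror in Lemma \ref{lem:reflection},
$w_{i(r)}$ lies in $\langle\ell_p,\ell_q,\ell_r\rangle$. Any two of
$\ell_p,\ell_q,\ell_r$ are independent on $A$, where $w_{i(r)}$
vanishes. Hence
\begin{equation}\label{eq:span}
\langle\ell_p,\ell_q,w_{i(r)}\rangle=\langle\ell_p,\ell_r,w_{i(r)}\rangle=\langle\ell_q,\ell_r,w_{i(r)}\rangle.
\end{equation}
This three-dimensional space of forms depends only on $r$, and we denote
it by $M_r$.

A plane contains at most $3d$ star points, and so by \eqref{eq:T} there
are $r_1,r_2\in\cT\setminus A$ with $i(r_1)\ne i(r_2)$. Then
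$M_{r_1}\ne M_{r_2}$, since the forms in $M_r$ vanishing on $A$ are the
multiples of $w_{i(r)}$. After removing at most two points from $\cA$,
all the $\ell_p$ with $p\in\cA$ lie in the two-dimensional space
$M=M_{r_1}\cap M_{r_2}$. The common kernel of $M$ is a complement of
$A$, which we identify with $E$. Let $\pi\colon V=A\oplus E\to A$ be the
projection. Then $\ell_p=[p,\pi(\cdot)]$ for $p\in\cA$, and
\eqref{eq:span} gives $\ell_r\in M+\C w_{i(r)}$ for all
$r\in\cT\setminus A$.

It follows that $\chi_r(p)=[p,\pi(r)]/\ell_r(p)$ extends to a M\"obius
function on the line $A$, with its zero at $\pi(r)$ and its pole at
$A\cap T_r$. After scaling, it sends all but at most one of the points
of $\cA$ to roots of unity. By Proposition \ref{prop:torsion} applied to
$\chi_{r'}\circ\chi_r^{-1}$, the unordered pair formed by this zero and
this pole does not depend on $r$. Call it $\{e_0,e_1\}$, and let
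$x_0,x_1\in M$ be the dual coordinates. For each $r\in\cT\setminus A$,
there is then $j\in\{0,1\}$ with
\[
r\in\C e_j\oplus D_{i(r)}\qquad\text{and}\qquad\ell_r\in\langle x_j,w_{i(r)}\rangle.
\]

Thus $\cT$ lies on $2l+1$ lines, with $l\le n-1$, and each of them has
at most $d$ star points. By \eqref{eq:T} we have $l=n-1$, so that
$E_0=0$, and each of these lines contains $d-o(d)$ points of $\cT$. We
take the $w_i$'s as the coordinates $x_2,\dots,x_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $i$, $j$ and $r$ be as in Proposition \ref{prop:coordinates}. Then
$T_r=\C r\oplus Z(x_i,x_j)$, and Definition \ref{def:star} shows that
$\ell_r$ divides $f-f|_{x_i=x_j=0}$. This difference is thus divisible
by $d-o(d)$ pairwise nonproportional linear forms in $x_i,x_j$. For
large $d$, every monomial $x_0^{\alpha_0}\cdots x_n^{\alpha_n}$ of $f$
therefore satisfies
\[
\alpha_i+\alpha_j=0\quad\text{or}\quad\alpha_i+\alpha_j>\tfrac56d\qquad\text{for all }j\in\{0,1\}\text{ and }i\ne j.
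\]

If $\alpha_0>0$, then the pairs $\{0,1\}$ and $\{0,2\}$ give
$\alpha_0>\frac23d$. This forces $\alpha_1+\alpha_i=0$ for all $i\ge2$,
and the monomial is $x_0^d$. The case $\alpha_1>0$ is symmetric. If
$\alpha_0=\alpha_1=0$, then each nonzero $\alpha_i$ exceeds $\frac56d$,
and the monomial is again a pure power. Hence $f=\sum_i\lambda_ix_i^d$,
and all the $\lambda_i$'s are nonzero because $X$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:three}]
The Fermat hypersurface attains the stated value, by Example
\ref{ex:fermat}. If $X$ is not projectively equivalent to it and $d$ is
large, then Theorem \ref{thm:stab} and Corollary \ref{cor:bounded} give
\[
N(X)\le\Big(\binom{n+1}{2}-\varepsilon_n\Big)d+c_n\sum_{k=1}^n\frac{n!}{k},
\]
which is strictly smaller than that value. This proves the theorem.

For $n=4$, an irreducible family of lines of positive dimension sweeps
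out a surface, because $X$ is not covered by lines. By Proposition
\ref{prop:unique}, for $d\ge32$ this gives a bijection between the
components of positive dimension of the variety of lines and the ruled
divisors of $X$. The corollary follows.
\end{proof}

\end{document}
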